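\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{On the Morin configuration of twenty planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kapustka and Verra that the Morin configuration of $20$
planes in $\PP^5$ is projectively unique. The same argument shows that it exists and that no
finite configuration has more planes. The problem is reduced to threefolds of bidegree $(2,2)$
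in $\PP^2\times\PP^2$ with $19$ singular points. The genus formula for a plane sextic forces the
equation of such a threefold to be diagonal, and the diagonal case is settled by inspecting a
$3\times 3$ matrix.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a complex vector space of dimension $6$ and let $\GG\subset\PP(\wedge^3W)$ be the
Grassmannian of planes of $\PP^5=\PP(W)$. We write $P_u$ for the plane with parameter point
$u\in\GG$. The planes meeting $P_u$ form a hyperplane section $\sigma_u$ of $\GG$.

\begin{defi}
A \emph{Morin configuration} is a closed subscheme $F\subset\GG$ such that
$F=\bigcap_{u\in F}\sigma_u$. Its \emph{cardinality} $|F|$ is the number of its closed points.
\end{defi}

Thus the planes of $F$ meet pairwise, and no further plane meets all of them. Morin
\cite{Morin} classified the irreducible configurations of positive dimension in 1930 and left
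the finite ones open. Dolgachev and Markushevich \cite{DM} studied configurations of $10$ planes.
O'Grady \cite{O} obtained every cardinality from $10$ to $16$ and proved the upper bound $20$.
The bound was attained in \cite{DGKKW}, by means of a special EPW sextic and computer
calculations. Finally Kapustka and Verra \cite[Theorem 1.3]{KV} showed that the extremal
configuration is unique. We prove the last three results together.

\begin{thm}\label{main}
Every finite Morin configuration of planes in $\PP^5$ has cardinality at most $20$.
Configurations of cardinality $20$ exist, and they form a single orbit of $\Aut\PP^5$.
\end{thm}

The uniqueness proof in \cite{KV} develops the theory of Morin--Del Pezzo configurations and
reconstructs them from singular canonical curves of genus $6$ on a quintic Del Pezzo surface.
None of this is needed here, and no result of the papers above is assumed. We use the genus
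formula and B\'ezout's theorem for plane curves, and the classical facts on $\GG$ stated in
section 2. There are three steps, which we now describe together with their sources.
\medskip

(1) \emph{A finite configuration with at least $20$ planes has a smooth point.}
A smooth point is a standing assumption in \cite{KV}. In section 9 there it is obtained by
reading the bound $20$ as a bound on the length, whereas \cite[Theorem 1.2]{O} is stated for the
cardinality. We produce the point directly. The idea of cutting $\GG$ with a $10$-space and using
$\deg\GG=42$ is taken from \cite[section 4]{O}. We add to it the Gorenstein property of $\GG$.
\medskip

(2) \emph{The other planes are the singular points of a threefold $V\subset\PP^2\times\PP^2$
of bidegree $(2,2)$, and $V$ determines the configuration.}
The correspondence with singular points is due to Kapustka and Verra \cite[section 2]{KV};
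see \cite{IKKR} for the link between such threefolds and isotropic subspaces of $\wedge^3W$.
We prove what we need by linear algebra.
\medskip

(3) \emph{Only one such threefold has exactly $19$ singular points.}
This is the step that replaces sections 5--9 of \cite{KV}.

\begin{thm}\label{nineteen}
Let $V\subset\PP^2\times\PP^2$ be a divisor of bidegree $(2,2)$ with finite singular locus.
Then $|\Sing V|\le 19$. Equality holds if and only if, for suitable coordinates on the two
factors, $V$ is defined by
\begin{equation}\label{f0}
f_0:=\det\begin{pmatrix}1&1&1\\ x_1^2&x_2^2&x_3^2\\ y_1^2&y_2^2&y_3^2\end{pmatrix}.
\end{equation}
\end{thm}

The inequality follows O'Grady's method \cite[section 4]{O} of counting planes over the singular
points of a plane sextic. Our sextic is the discriminant of the conic bundle $V\to\PP^2$; finer
local comparisons between $V$ and its discriminant can be found in \cite[Lemmas 6.11, 6.12]{R6}.
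The point of our proof is that, in the case of equality, the matrix of the conic bundle vanishes
at four points, and this essentially determines it. The resulting linear system of threefolds
already appears, as a source of examples, in \cite[section 4]{KV}.
\medskip

\noindent\underline{Further notations}. $[X]$ is the vector space spanned by $X$, and a dot
denotes scheme-theoretic intersection. For a form $f$ of bidegree $(2,2)$ and $V=\{f=0\}$,
$\Sing V$ is the set of common zeros of the six partial derivatives of $f$.

\section{Smooth points of finite Morin configurations}

After fixing a generator of $\wedge^6W$, the wedge product is a symplectic form $w$ on
$\wedge^3W$, and $\sigma_u$ is cut out by the hyperplane $u^\perp$. For a maximal isotropic
subspace $A\subset\wedge^3W$ we have $\dim A=10$ and $A^\perp=A$, and we put
$$F_A:=\PP(A)\cdot\GG .$$
The first lemma is \cite[Claim 3.2]{O}.

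\begin{lemm}\label{lagr}
Every Morin configuration has the same points as some $F_A$. If the points of $F_A$ span
$\PP(A)$, then $F_A$ is a Morin configuration, and it is the only one with these points.
\end{lemm}
\begin{proof}
Let $\PP(L)$ be the span of the points of a Morin configuration $F$. By definition
$F=\PP(L^\perp)\cdot\GG$, and $L$ is isotropic. Choose a maximal isotropic $A$ with
$L\subset A\subset L^\perp$. Then $F\subset F_A\subset F$ as sets. If the points of $F_A$ span
$\PP(A)$, the intersection of the corresponding $\sigma_u$ is $\PP(A^\perp)\cdot\GG=F_A$. This
gives the second statement.
\end{proof}

Let $R$ be the homogeneous coordinate ring of $\GG\subset\PP^{19}$. We recall that $\GG$ has
dimension $9$, degree $42$ \cite[p.~247]{Ha} and canonical sheaf $\mathcal O_{\GG}(-6)$, and that
$R$ is Gorenstein \cite{Ho}, \cite[section 7.3]{BH}. Hence the canonical module of $R$ is
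$R(-6)$. Consequently ten linear forms with no common zero on $\GG$ are a regular sequence in
$R$, and the quotient by them has a one-dimensional socle, in degree $10-6=4$.

\begin{prop}\label{smooth}
If $F_A$ is finite, its length is at most $38$. In particular, if $|F_A|\ge20$ then $F_A$ has a
smooth point.
\end{prop}
\begin{proof}
Let $l_1,\dots,l_9,h$ be a general basis of the linear forms vanishing on $A$. Since $F_A$ is
finite, $l_1,\dots,l_9$ cut a finite scheme on $\GG$. Let $l$ be a general linear form and put
$$S:=R/(l_1,\dots,l_9),\qquad B:=S/lS .$$
Then $l$ is not a zero divisor in $S$, we have $\dim S_d=42$ for $d\gg0$, and the socle of $B$
is $B_4$.

The forms $l_1,\dots,l_9,h,l$ are independent, so $h\neq0$ in $B_1$. The ideal $hB$ is nonzero
and therefore contains the socle. As $B$ is generated in degree $1$, it follows that
$(hB)_d\ne0$ for $d=1,2,3,4$. The surjection $(hS)_d\to(hB)_d$ kills $l\,(hS)_{d-1}$, hence
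$$\dim (hS)_d\ \ge\ \dim (hS)_{d-1}+\dim (hB)_d .$$
So $\dim(hS)_d\ge4$ for $d\ge4$. The length of $F_A$ is $\dim(S/hS)_d$ for $d\gg0$, and this is
at most $42-4$. Finally, a finite scheme with at least $20$ points and no smooth point has length
at least $40$.
\end{proof}

\section{Maximal isotropic spaces and $V$-threefolds}

Fix $u\in\GG$, with $P_u=\PP(U)$, and a decomposition $W=U\oplus U'$. Then
$$\wedge^3W=\wedge^3U\oplus T\oplus N\oplus\wedge^3U',\qquad
T:=\wedge^2U\otimes U',\quad N:=U\otimes\wedge^2U'.$$
The spaces $T$ and $N$ are isotropic of dimension $9$, and $w$ identifies $T$ with $N^*$.
We have $u^\perp=\wedge^3U\oplus T\oplus N$, and $\PP(\wedge^3U\oplus T)$ is the embedded tangent
space to $\GG$ at $u$.

So $u$ is an isolated smooth point of $F_A$ exactly when
$A\cap(\wedge^3U\oplus T)=\wedge^3U$. In this case $A\subset u^\perp$, and $A/\wedge^3U$ is the
graph of a linear map $s\colon N\to T=N^*$. The isotropy of $A$ says that $s$ is symmetric.
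Therefore the spaces $A$ in question are precisely the spaces
$$A_s:=\wedge^3U\oplus\{\,n+s(n)\mid n\in N\,\},\qquad s \text{ symmetric}.$$

\begin{defi}
The \emph{$V$-threefold} of $A_s$ is the locus
$V_s\subset\PP(U)\times\PP(\wedge^2U')=\PP^2\times\PP^2$ defined by the form of bidegree $(2,2)$
$$f_s(x,y):=w\big(s(x\wedge y),\,x\wedge y\big),\qquad x\in U,\quad y\in\wedge^2U'.$$
\end{defi}

Both propositions below rest on one identity. For nonzero $x\in U$ and
$y=v_1\wedge v_2\in\wedge^2U'$, and for any $z_1,z_2\in U$, we have
\begin{equation}\label{expand}
x\wedge(v_1+z_1)\wedge(v_2+z_2)
= x\wedge y\;+\;x\wedge(z_1\wedge v_2-z_2\wedge v_1)\;+\;x\wedge z_1\wedge z_2 .
\end{equation}
The three terms lie in $N$, $T$ and $\wedge^3U$. As $z_1,z_2$ vary, the middle term fills the
$4$-dimensional space
$$K:=(x\wedge U)\otimes[v_1,v_2]\subset T .$$
This space annihilates the $5$-dimensional space
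$$E:=U\wedge y+x\wedge(\wedge^2U')\subset N,$$
because $v_i\wedge y=0$ and $x\wedge x=0$. By dimension, $K$ is the annihilator of $E$.

\begin{prop}\label{dict}
The points of $F_{A_s}-\{u\}$ correspond bijectively to the points of $\Sing V_s$. The point
corresponding to $(x,y)$ is represented by the vector of $A_s$ whose $N$-component is $x\wedge y$
and which is decomposable.
\end{prop}
\begin{proof}
A point of $F_{A_s}-\{u\}$ has nonzero $N$-component, and its plane meets $P_u$. So it is
represented by a vector of the form \eqref{expand}, and it determines the point
$(x,y)\in\PP^2\times\PP^2$.

Now fix $x,v_1,v_2$. The decomposable vectors of $u^\perp$ with $N$-component $x\wedge y$ are the
vectors \eqref{expand}. Each is determined by its middle term, since this term determines
$z_1,z_2$ modulo $x$. Hence at most one of them lies in $A_s$, and one does if and only if
$s(x\wedge y)\in K$. On the other hand the differential of $f_s$ at $(x,y)$ is
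$$(\xi,\eta)\longmapsto 2\,w\big(s(x\wedge y),\ \xi\wedge y+x\wedge\eta\big).$$
It vanishes if and only if $s(x\wedge y)$ annihilates $E$, which is the same condition.
\end{proof}

\begin{prop}\label{equiv}
Every form of bidegree $(2,2)$ equals $f_s$ for some $s$. If $f_s$ and $f_{s'}$ agree up to
linear changes of $x$ and of $y$ and a nonzero factor, then $A_{s'}=gA_s$ for some $g\in\GL(W)$.
\end{prop}
\begin{proof}
The linear map $s\mapsto f_s$ is the restriction of quadratic forms to the Segre variety
$\PP^2\times\PP^2\subset\PP(N)$. It is surjective, and its kernel has dimension $45-36=9$.

For $g\in\GL(U)\times\GL(U')$ we have $gA_s=A_{gsg^{-1}}$ and
$f_{gsg^{-1}}(gx,gy)=\det(g)f_s(x,y)$. These elements induce all linear changes of $x$ and of
$y$, and $g=(\lambda\,\mathrm{id},\mathrm{id})$ replaces $s$ by $\lambda s$. So we may assume
$f_s=f_{s'}$.

For $\varphi\in\Hom(U',U)$, let $g_\varphi\in\GL(W)$ be the identity on $U$ and send $v\in U'$
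to $v+\varphi(v)$. It preserves $w$ and $\wedge^3U$. Modulo $\wedge^3U$ it is the identity on
$T$ and, by \eqref{expand}, it sends $n\in N$ to $n+d_\varphi(n)$, where
$$d_\varphi(x\wedge v_1\wedge v_2)
=x\wedge\big(\varphi(v_1)\wedge v_2-\varphi(v_2)\wedge v_1\big).$$
Hence $g_\varphi A_s=A_{s+d_\varphi}$, and in particular $d_\varphi$ is symmetric. Since
$d_\varphi(x\wedge y)\in K$ and $x\wedge y\in E$, we have $f_{d_\varphi}=0$. If $d_\varphi=0$,
then $x\wedge\varphi(v)=0$ for all $x$ and $v$, so $\varphi=0$. Thus $\varphi\mapsto d_\varphi$
maps the $9$-dimensional space $\Hom(U',U)$ isomorphically onto the kernel of $s\mapsto f_s$.
It follows that $s'=s+d_\varphi$ for some $\varphi$.
\end{proof}

\section{$V$-threefolds with nineteen singular points}

In this section we prove theorem \ref{nineteen}. Let $V=\{f=0\}$ have finite singular locus and
write
$$f={}^ty\,M(x)\,y,$$
where $M$ is a symmetric $3\times3$ matrix of quadratic forms in $x$. Put $\Gamma:=\{\det M=0\}$.
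For a point $p$ of the first factor, let $k(p)$ be the corank of $M(p)$ and let $n(p)$ be the
number of points of $\Sing V$ lying over $p$.

Let $t_1,t_2$ generate the maximal ideal $\mm$ of the local ring at $p$, and put $k=k(p)$.
Completing squares over this ring, we put $M$ in block diagonal form, with an invertible block
and a $k\times k$ block
$$M'\equiv t_1Q_1+t_2Q_2 \pmod{\mm^2},$$
where $Q_1,Q_2$ are constant symmetric matrices. Near $p$ the equation of $\Gamma$ is
$\det M'=0$. Differentiating $f$ in this form, we see that
\begin{equation}\label{local}
n(p)\ \text{ is the number of common zeros of the quadratic forms $Q_1,Q_2$ in }\PP^{k-1}.
\end{equation}

\begin{lemm}\label{reduced}
$\Gamma$ is a reduced sextic curve.
\end{lemm}
\begin{proof}
We have $n(p)=0$ for all but finitely many $p$, so it suffices to show that $\Gamma$ is a reduced
curve near any $p\in\Gamma$ with $n(p)=0$. Two conics always meet, hence $k\le2$ by
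\eqref{local}. If $k=1$, then $Q_1,Q_2$ are not both zero and $\Gamma$ is smooth at $p$. If
$k=2$, then $Q_1,Q_2$ span a pencil of binary quadrics without base points, and such a pencil is
spanned by two squares. After linear changes we get $\det M'\equiv t_1t_2\pmod{\mm^3}$, so $p$ is
a node.
\end{proof}

Let $\delta(p):=\sum\binom{m_q}{2}$, where $q$ runs over $p$ and the points infinitely near to
$p$, and $m_q$ is the multiplicity at $q$ of the strict transform of $\Gamma$. If $\Gamma$ has
$r$ components, of geometric genera $g_1,\dots,g_r$, the genus formula reads
\begin{equation}\label{genus}
\sum_p\delta(p)=9+r-\sum_i g_i\ \le\ 15 .
\end{equation}
We call $p$ \emph{special} if $M(p)=0$ and $n(p)=4$.

\begin{lemm}\label{delta}
We have $n(p)\le\delta(p)+1$ if $p$ is special, and $n(p)\le\delta(p)$ otherwise.
\end{lemm}
\begin{proof}
We may assume $n(p)>0$. We use \eqref{local} and the finiteness of $n(p)$.

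If $k=1$, then $n(p)=1$ and $Q_1=Q_2=0$. So $\det M'\in\mm^2$ and $\delta(p)\ge1$.

If $k=2$, then $n(p)\le2$, and $\det M'\in\mm^2$ gives $\delta(p)\ge1$. Suppose $n(p)=2$ and take
the two common zeros as coordinate points of $\PP^1$. Then the diagonal entries of $M'$ lie in
$\mm^2$, so $\det M'\equiv-b^2\pmod{\mm^4}$, where $b$ is the remaining entry. If $b\in\mm^2$,
then $\Gamma$ has multiplicity at least $4$ at $p$. If not, $b$ is a local coordinate and
$\Gamma$ is still singular after blowing up $p$. In both cases $\delta(p)\ge2$.

If $k=3$, then $M(p)=0$, and $n(p)\le4$ by B\'ezout's theorem. Here $\det M\in\mm^3$, so
$\delta(p)\ge3$.
\end{proof}

Let $\alpha\subset\PP^2$ be the set of the four points $(1:\pm1:\pm1)$. The conics through
$\alpha$ are $\sum a_ix_i^2=0$ with $\sum a_i=0$.

\begin{prop}\label{diagonal}
We have $|\Sing V|\le19$. If equality holds then, in suitable coordinates,
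\begin{equation}\label{diag}
f=\sum_{i,j}c_{ij}\,x_i^2y_j^2,
\end{equation}
where $c=(c_{ij})$ is a $3\times3$ matrix of rank $2$ whose rows and columns all have sum zero.
\end{prop}
\begin{proof}
Let $\tau$ be the number of special points. Lemma \ref{delta} and \eqref{genus} give
$$|\Sing V|=\sum_p n(p)\le15+\tau .$$
The entries of $M$ have no common factor, since $\Gamma$ is reduced. So their span contains two
conics $q_1,q_2$ with finite intersection. These vanish at the special points, hence $\tau\le4$.

Assume $|\Sing V|=19$, so that $\tau=4$. Then $q_1,q_2$ meet transversally at the four special
points, no three of which are collinear, and they span the pencil of conics through these points.
Every entry of $M$ belongs to this pencil. Therefore
$$f=q_1(x)\,r_1(y)+q_2(x)\,r_2(y)$$
for some quadratic forms $r_1,r_2$. At a special point we can take $q_1,q_2$ as local
coordinates, and then $Q_i=r_i$. By \eqref{local} the conics $r_1,r_2$ meet in exactly four
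points, and again no three are collinear. Choose coordinates on the two factors so that both
quadruples become $\alpha$. Then $f$ has the stated form.
\end{proof}

\begin{lemm}\label{count}
Let $f$ be any form \eqref{diag} with $c$ as in proposition \ref{diagonal}, and let
$o_1,o_2,o_3$ be the coordinate points of $\PP^2$. Then
$$\Sing V=(\alpha\times\alpha)\ \cup\ \{(o_i,o_j)\mid c_{ij}=0\}.$$
\end{lemm}
\begin{proof}
Let $X$ and $Y$ be the column vectors $(x_i^2)$ and $(y_j^2)$. The equations of $\Sing V$ are
$$x_i\,(cY)_i=0,\qquad y_j\,({}^tcX)_j=0,\qquad i,j=1,2,3 .$$
The kernels of $c$ and ${}^tc$ are spanned by $(1,1,1)$. Hence $cY=0$ if and only if
$y\in\alpha$, and ${}^tcX=0$ if and only if $x\in\alpha$. In particular
$\alpha\times\alpha\subset\Sing V$.

Let $(x,y)$ be another singular point, say with $y\notin\alpha$. The vector $cY$ is nonzero and
its coordinates have sum zero, so at least two of them are nonzero. This forces $x=o_i$ for some
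$i$. Then $x\notin\alpha$, and symmetrically $y=o_j$ for some $j$. At $(o_i,o_j)$ the equations
reduce to $c_{ij}=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{nineteen}]
The bound is in proposition \ref{diagonal}. If $|\Sing V|=19$, then $f$ has the form
\eqref{diag}, and by lemma \ref{count} the matrix $c$ has three zero entries. A row with two
zeros would vanish, since its sum is zero. This is impossible because the kernel of ${}^tc$ is
spanned by $(1,1,1)$. The same holds for columns. So after permuting the $y_j$ the diagonal of
$c$ is zero. The row and column sums then show that $c$ is a multiple of
\begin{equation}\label{c0}
c^0:=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},
\end{equation}
which is the matrix of $f_0$. Conversely, $\{f_0=0\}$ has $16+3$ singular points by lemma
\ref{count}.
\end{proof}

\section{The Morin configuration of maximal cardinality}

\begin{proof}[Proof of theorem \ref{main}]
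By proposition \ref{equiv} we can choose $s_0$ with $f_{s_0}=f_0$. Put $A_0:=A_{s_0}$. By
proposition \ref{dict} and lemma \ref{count}, $F_{A_0}$ has $1+19$ points. The vectors
$x\wedge y$ with $(x,y)\in\alpha\times\alpha$ span $N$, because $\alpha$ spans $\PP^2$. Hence $u$
and the sixteen corresponding points of $F_{A_0}$ span $\PP(A_0)$. By lemma \ref{lagr},
$F_{A_0}$ is a Morin configuration of cardinality $20$.

Now let $F$ be a finite Morin configuration with $|F|\ge20$. By lemma \ref{lagr} it has the same
points as some $F_A$, and by proposition \ref{smooth} one of them is a smooth point of $F_A$.
Moving this point to $u$, we have $A=A_s$ for some $s$. Proposition \ref{dict} shows that
$\Sing V_s$ is finite, of cardinality $|F|-1\ge19$. By theorem \ref{nineteen} we get $|F|=20$,
and $f_s$ agrees with $f_0$ up to coordinates and a nonzero factor. By proposition \ref{equiv},
$A=gA_0$ for some $g\in\GL(W)$. The points of $F_A=gF_{A_0}$ span $\PP(A)$, so lemma \ref{lagr}
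gives $F=gF_{A_0}$ as schemes.
\end{proof}

\noindent\underline{\it Concluding remarks}

\begin{rem}
The configuration is explicit. Let $a_1,a_2,a_3,b_1,b_2,b_3$ be a basis of $W$, with indices
taken modulo $3$. One can take for $A_0$ the span of $a_1\wedge a_2\wedge a_3$ and the nine
vectors
$$a_i\wedge b_{j+1}\wedge b_{j+2}-c^0_{ij}\;a_{i+1}\wedge a_{i+2}\wedge b_j ,$$
with $c^0$ as in \eqref{c0}. By uniqueness, $F_{A_0}$ is projectively equivalent to the
configuration of \cite{DGKKW} and to the configuration $F_\ell$ attached in \cite{KV} to the ten
lines of a quintic Del Pezzo surface.
\end{rem}

\begin{rem}
The scheme $F_{A_0}$ is smooth, so its length is also $20$. Indeed, let $e\ne u$ be a point of
some $F_{A_s}$, corresponding to $(x,y)$. Applying a suitable $g_\varphi$, which does not change
$f_s$, we may assume that $e$ is represented by $x\wedge y$. Then $s(x\wedge y)=0$, and the
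embedded tangent space to $\GG$ at $e$ is $\PP(E\oplus K\oplus\wedge^3U')$. So the tangent space
to $F_{A_s}$ at $e$ is the kernel of the quadratic form induced by $s$ on $E/[x\wedge y]$. This
form is the quadratic part of $f_s$ at $(x,y)$. For $f_0$ it is nondegenerate at all $19$ points.
On $\alpha\times\alpha$ we have $f_0=q_1r_1+q_2r_2$ with $q_1,q_2,r_1,r_2$ local coordinates. At
$(o_3,o_3)$ the quadratic part is $x_2^2-x_1^2+y_1^2-y_2^2$, and the two other points are similar.
\end{rem}

\begin{rem}
The threefold $\{f_0=0\}$ is not new. In other coordinates, $f_0$ is the determinantal equation
given in \cite[section 2.1]{CKS} for the ramification divisor of the degree $2$ map
$\PP^2\times\PP^2\dashrightarrow\PP^4$ branched over the Igusa quartic. Its connection with the
twenty planes was pointed out in \cite{KV}. Note that $f_0$ is alternating in $x,y$. The
symmetric equation displayed for this threefold in \cite[(4.2)]{KV} corresponds to the matrix
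with entries $2$ on the diagonal and $-1$ elsewhere, so by lemma \ref{count} it has only $16$
singular points. It should be replaced by the alternating one.
\end{rem}

\end{document}
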